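\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FPR}{\mathbf{FPR}}
\newcommand{\Peq}{\mathbf{Peq}}
\newcommand{\BA}{\mathcal{B}}

\title[Punctual degrees of the rationals and the atomless algebra]{The punctual degrees of the rationals and of the atomless Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The punctual degrees of a countable structure compare its primitive recursive presentations by means of primitive recursive isomorphisms. Melnikov and Ng asked whether the order of the rationals and the countable atomless Boolean algebra have isomorphic punctual degrees. We prove that the two posets are not even elementarily equivalent. We also determine the complexity of their first-order theories: each is computably isomorphic to true first-order arithmetic. The proofs attach to every presentation a compact set of singular points, near which it fails to be as fast as possible, and recover part of the geometry of these sets from the ordering of the degrees.
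\end{abstract}

\maketitle

\section{Introduction}

Objects that are computably indistinguishable often come apart once unbounded search is forbidden. Two kinds of degree structures record the differences.
\begin{itemize}
\item Under primitive recursive reductions, the primitive recursive equivalence relations with infinitely many classes give the poset $\Peq$ of Bazhenov, Ng, San Mauro, and Sorbi~\cite{BNSS}. They proved that $\Peq$ is a dense distributive lattice, studied which of its cones are isomorphic, and asked whether its theory is decidable.
\item A \emph{punctual presentation} of a countable structure $\mathcal A$ is one with domain $\omega$ and primitive recursive operations and relations~\cite{KMN}. One presentation reduces to another if there is a primitive recursive isomorphism from the first onto the second. The inverse need not be primitive recursive, so this is only a preorder. Its degrees form the poset $\FPR(\mathcal A)$ of \emph{punctual degrees} of $\mathcal A$~\cite{MN}.
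\end{itemize}

A degree in $\Peq$ is determined by a single growth rate~\cite[Proposition~5.1]{BNSS}. This paper takes up the questions of isomorphism and decidability for the second kind of structure, where no such description is available. The poset $\FPR(\mathcal A)$ is dense if $\mathcal A$ is finitely generated~\cite{BKMN} or is the order of the integers~\cite{DDHMN}. Homogeneous structures have proved harder. Melnikov and Ng~\cite{MN} used punctual degrees to compare their back-and-forth arguments, and showed that the order $\eta$ of the rationals, the random graph, and the universal abelian $p$-group have pairwise nonisomorphic punctual degrees. They left open whether $\eta$ can be told apart in this way from the countable atomless Boolean algebra $\BA$ (see also the survey~\cite{BDKM}). It is known that $\FPR(\eta)$ is downwards dense~\cite{MN}, that it is not dense~\cite{KohMN}, and that it embeds the diamond lattice~\cite{DH}. To the best of our knowledge, the question of Melnikov and Ng has remained open, and it was not known whether the theory of either poset is decidable.

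We settle both problems. First, \emph{$\FPR(\eta)$ and $\FPR(\BA)$ are not elementarily equivalent}, and so not isomorphic (Theorem~\ref{thm:different}). Second, \emph{the first-order theory of each of them is computably isomorphic to true arithmetic} (Theorem~\ref{thm:arithmetic}).

Our approach is to localize the notion of speed. Both posets have a greatest element, and a presentation falls short of it exactly when it does so near some point of its Dedekind completion or of its Stone space. Reductions preserve the Turing degrees of such singular points, so singular points of different degrees can never be merged. In $\eta$, a common lower bound of three presentations with such points must place the points in a linear order, and this leaves a first-order trace. In $\BA$, commutativity of the direct product rules that trace out. Compactness then lets us express finiteness, and hence recognize standard models of arithmetic.

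True arithmetic is known to be interpretable in the theory of ceers~\cite{ASS} and in the theories of several subrecursive reducibilities on sets~\cite{ShS,Nies}; see also~\cite{DN,KBI} for undecidability results. Two of our tools adapt classical ideas from the Turing degrees. One is coding by the minimal upper bounds of two parameters, after Slaman and Woodin~\cite{SW}. The other is the use of exact pairs~\cite{Spector} to single out standard models, as in Nerode and Shore~\cite{NS}. Our diagonalization is arranged in cycles, as in~\cite{BNSS}.

Section~\ref{sec:background} introduces sums and singular points, and Section~\ref{sec:onepoint} builds presentations with one singular point. Section~\ref{sec:different} separates the two posets. Section~\ref{sec:ends} shows that singularities at $\pm\infty$ can be recognized in $\FPR(\eta)$, which is needed for the interpretation of arithmetic in Section~\ref{sec:arithmetic}.

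\section{Background, terminology, and notations}\label{sec:background}

Unless $\eta$ or $\BA$ is named, each statement is made for both. We fix effective listings $\{r_e\}$ of the primitive recursive functions and $\{\varphi_j\}$ of the partial computable functions. An algorithm with a primitive recursive time bound computes a primitive recursive function~\cite[Remark~2.2]{BNSS}; we use this without comment. For classical computability theory, see~\cite{Odifreddi,Soare}.

\subsection{Copies and reductions}
Parts of a punctual presentation need not be punctual, so we work with a slightly wider notion.

\begin{definition}
A \emph{copy} of $\eta$ or $\BA$ is a structure $A$ of that isomorphism type, together with a primitive recursive sequence $A(0)\subseteq A(1)\subseteq\cdots$ of finite substructures, coded by their diagrams, whose union is $A$. We call $A(s)$ the \emph{stage} $s$ of $A$. A \emph{reduction} $f\colon A\to B$ is an isomorphism such that $s\mapsto f\restriction A(s)$ is primitive recursive and $f[A(s)]\subseteq B(r(s))$ for some primitive recursive $r$. We write $A\le B$ if there is a reduction, and $A\equiv B$ if $A\le B\le A$. A copy is \emph{punctual} if $|A(r(s))|>s$ for some primitive recursive $r$ and all $s$.
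\end{definition}

A punctual presentation becomes a punctual copy if we let $A(s)$ be generated by $\{0,\dots,s\}$. Reductions between such copies are exactly the primitive recursive isomorphisms. Conversely, numbering the elements of a punctual copy in order of appearance yields an equivalent punctual presentation. Thus $\FPR$ is the poset of punctual copies modulo $\equiv$, and we use the same letter for a copy and its degree. Every copy above a punctual one is punctual.

A \emph{cell} of a copy of $\BA$ is a nonzero element; it is \emph{proper} if it is not $1$. A \emph{cell} of a copy $A$ of $\eta$ is a nonempty open interval with endpoints in $A\cup\{\pm\infty\}$; it is \emph{proper} if both endpoints are in $A$. The stage $A(s)$ cuts $A$ into finitely many cells (its atoms, or its gaps), which we call its \emph{pieces}.

The \emph{standard copy} $F$ of $\BA$ consists of the clopen subsets of $2^\omega$, and $[\sigma]$ denotes the cylinder above a string $\sigma$. The standard copy $F$ of $\eta$ consists of the dyadic rationals in $(0,1)$, and $[\sigma]$ denotes the interval $(0.\sigma,\,0.\sigma+2^{-|\sigma|})$. In both cases the pieces of $F(s)$ are the cells $[\sigma]$ with $|\sigma|=s$. The next fact is well known.

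\begin{lemma}\label{lem:top}
Every copy reduces to $F$. For a uniformly primitive recursive sequence of copies, the reductions are uniformly primitive recursive.
\end{lemma}

\begin{proof}
Refine the sequence of stages so that each step splits one piece in two. Start by sending the whole copy to the whole of $F$. When a piece with image $[\sigma]$ is split, send its parts to $[\sigma0]$ and $[\sigma1]$. After $n$ steps the range is contained in $F(n)$. Every piece is eventually split, so the map is onto.
\end{proof}

A copy is \emph{fast} if it is equivalent to $F$. We write $A\perp B$ if every common upper bound of $A$ and $B$ is fast.

\subsection{Sums}
For copies of $\BA$, let $A\oplus B$ be the direct product. For copies of $\eta$, let it be the ordered sum $A+1+B$. Its stages are formed from those of $A$ and $B$. The operation is monotone and associative, and for $\BA$ it is commutative.

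For a cell $u$, let $A|u$ be the relative algebra or the suborder on $u$, with the induced stages. We call $u$ \emph{fast} if $A|u$ is fast. Reductions restrict to cells. If $A$ is partitioned into cells $u_1,\dots,u_n$ (listed from left to right, for $\eta$), then $A\equiv A|u_1\oplus\dots\oplus A|u_n$. Put
\[
A^\circ=F\oplus A\oplus F,\qquad A[u]=(A|u)^\circ,
\]
and call $A$ \emph{padded} if $A\equiv A^\circ$. The following rules will be used constantly.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item If $A_1\oplus A_2\le B$, then $B\equiv B_1\oplus B_2$ for some $B_1\ge A_1$ and $B_2\ge A_2$.
\item Subcells of fast cells are fast, and $F\oplus F\equiv F$. A copy with a fast cell is punctual.
\item A copy of $\BA$ is padded if and only if it has a fast cell. A copy of $\eta$ is padded if and only if it has fast cells $(-\infty,a)$ and $(b,+\infty)$. Hence every copy above a padded copy is padded.
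\item If $A$ is padded, then $A\oplus F\equiv F\oplus A\equiv A$. Hence $A\oplus B\le A$ and $B\oplus A\le A$ for all $B$.
\item $A[u]$ is padded, and it is fast if and only if $u$ is. If $u$ is proper or $A$ is padded, then $A\le A[u]$. If $v\subseteq u$, then $A[u]\le A[v]$. If $f\colon A\to B$ is a reduction, then $A[u]\le B[f(u)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), restrict a reduction to the summands. Each $F|[\sigma]$ is equivalent to $F$, so $F\oplus F\equiv F$. Each cell of $F$ is partitioned by finitely many $[\sigma]$, and so is fast. This gives (2), and (3) and (4) follow. In (5), if $u$ is proper, apply Lemma~\ref{lem:top} to the rest of $A$ to get $A\le A[u]$. If $A$ is padded, regard $u$ as a proper cell of $A^\circ\equiv A$. Applying this to the padded copy $A[u]$ gives $A[u]\le A[v]$. The other assertions are immediate.
\end{proof}

\subsection{Singular points}
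The \emph{points} of a copy of $\BA$ form its Stone space. The \emph{points} of a copy of $\eta$ form its Dedekind completion, including the \emph{ends} $\pm\infty$. Both spaces are compact, and the cells form a base, where an unbounded cell contains the corresponding end. Reductions extend to homeomorphisms. A point is \emph{inner} if it is not an end, or equivalently if it lies in a proper cell.

The \emph{Turing degree} of a point is that of the function giving its position relative to $A(s)$ for each $s$. A reduction and its inverse are computable, so reductions preserve the Turing degrees of points. A sequence $\xi\in2^\omega$ determines a point of $F$ of the same degree, namely $\xi$ itself or the real $0.\xi$.

\begin{definition}
A point of $A$ is \emph{singular} if it lies in no fast cell. The set of singular points is $K(A)$. We call $A$ a \emph{one-point copy} if $K(A)$ consists of a single inner point, and \emph{outer} if $K(A)$ contains no inner point.
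\end{definition}

\begin{lemma}\label{lem:singular}
\begin{enumerate}
\item A cell whose closure misses $K(A)$ is fast. In particular, $A$ is fast if and only if $K(A)=\emptyset$.
\item If $f\colon A\to B$ is a reduction, then $K(B)\subseteq f[K(A)]$.
\item One-point copies are padded. If $f\colon A\to B$ is a reduction and $B$ is a one-point copy with singular point $f(p)$, then $A|u\le B$ for every cell $u$ containing $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compactness gives a finite partition of the cell into subcells of fast cells. Item (2) holds because the image of a fast cell is fast. For (3), put $w=f(u)$ and choose a proper cell $v$ of $B|w$ containing $f(p)$. By (1), what remains of $B$ or of $w$ after removing $v$ consists of fast cells. So $B\equiv B[v]\equiv B|w\ge A|u$.
\end{proof}

Hence the outer degrees are closed upwards, and the only outer degree of $\BA$ is the top. A padded outer copy is fast. If $A$ is not outer, it has a proper cell $u$ that is not fast, and then $A[u]$ is a padded, non-fast copy above $A$.

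\subsection{Infinite sums}\label{ssec:infinite}
Let $(A_n)$ be a uniformly primitive recursive sequence of copies. For $\eta$, we form ordered sums of type $\omega$, $\omega^*$ or $\mathbb Z$, with a separating element between consecutive summands. Stage $s$ consists of the $A_n(s)$ with $|n|\le s$ and the adjacent separating elements.

For $\BA$, we may assume by Lemma~\ref{lem:top} that every $A_n$ has underlying algebra $F$. Let $P$ be an infinite primitive recursive binary tree whose set of paths is nowhere dense. List by length the minimal strings $\sigma_0,\sigma_1,\dots$ outside $P$. The \emph{sum along $P$} has underlying algebra $F$, with $A_n$ placed on $[\sigma_n]$. Its stage $s$ is generated by the $[\tau]$ with $\tau\in P$ and $|\tau|\le s$, and by the copies of $A_n(s)$ on $[\sigma_n]$ for $|\sigma_n|\le s$. The points outside all summands are the paths of $P$.

By $\bigoplus_nA_n$ we mean the sum of type $\omega$ for $\eta$, and the sum along $\{0^n:n\in\omega\}$ for $\BA$.

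\section{Copies with one singular point}\label{sec:onepoint}

All the particular copies that we need come from one construction.

\begin{theorem}\label{thm:onepoint}
Let $\xi\in2^\omega$ be a $\Delta^0_2$ sequence determining an inner point $p$ of $F$, and let $T$ be any copy. There are copies $G_S$ with underlying structure $F$, for primitive recursive $S\subseteq\omega$, such that $G_\omega(s)\subseteq G_S(s)\subseteq F(s)$, the $G_S$ with $S$ finite are uniformly primitive recursive, and for nonempty $S,S'$:
\begin{enumerate}
\item $K(G_S)=\{p\}$;
\item $G_S\le G_{S'}$ if and only if $S\supseteq S'$;
\item $T\not\le G_S$;
\item if $\xi$ is $1$-generic and $S\cap S'=\emptyset$, then $G_S\perp G_{S'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a primitive recursive sequence of strings $\pi_m$, with $|\pi_m|=m$, converging bitwise to $\xi$. The cells $[\pi_m]$ converge to $p$. Fix a computable $\gamma$ such that $\gamma(s)>2s$ and $T(\gamma(s))$ cuts each piece of $T(s)$ into more than $2^s$ pieces.

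\subsubsection*{The strategy}
To defeat a reduction, we wait until it has covered a small cell near $p$. Then we stop splitting that cell until its preimage has too many pieces. A reduction that is not onto may keep us waiting forever, but the waiting imposes no restraint.

\subsubsection*{The construction}
For each $m=\langle i,e,j\rangle$ there is an \emph{$m$-cycle}, of \emph{colour} $i$. It is \emph{ready} at stage $s$ if $m<s$ and $\varphi_j(m)$ converges within $s$ steps to a value less than $s$. Whenever no cycle is open, open the least ready cycle that has not been opened before, if there is one. If the $m$-cycle is opened at stage $s_m$, close it at the first stage $t_m$ by which the computations of $\gamma(s_m)$ and $r_e(\gamma(s_m))$ have halted, with values less than $t_m$. Thus it is open at the stages $s_m\le s<t_m$.

Let $G_S(s)=F(s)$, unless an $m$-cycle with colour in $S$ is open at stage $s$. In that case, $G_S(s)$ cuts $[\pi_m]$ as $F(s_m)$ does, and cuts the rest as $F(s)$ does.

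\subsubsection*{The verification}
Every open cycle is closed, so every ready cycle is eventually opened. The stages of $G_S$ increase and exhaust $F$, and they are primitive recursive, uniformly for finite $S$. Note that $G_\emptyset=F$, and that the identity reduces $G_S$ to $G_{S'}$ if $S\supseteq S'$.

\begin{claim}
Let $i\in S'$, and let $C$ be either $T$ or some $G_S$ with $i\notin S$. Then $C\not\le G_{S'}$.
\end{claim}

\begin{proof}
Suppose that $f$ is a reduction with $f[C(s)]\subseteq G_{S'}(r_e(s))$ for all $s$. Choose $j$ so that $\varphi_j(n)$ is the least $k$ with $F(n)\subseteq f[C(k)]$. The cycle $m=\langle i,e,j\rangle$ is opened at some stage $s>\varphi_j(m)$. So $u=f^{-1}([\pi_m])$ is a union of pieces of $C(s)$.

The stage $C(\gamma(s))$ cuts $u$ into more than $2^s$ pieces. For $C=T$ this is the choice of $\gamma$. For $C=G_S$ it holds because the $m$-cycle is still open at stage $\gamma(s)$, so that $C(\gamma(s))=F(\gamma(s))$. But $r_e(\gamma(s))<t_m$, so $G_{S'}(r_e(\gamma(s)))$ cuts $[\pi_m]$ into at most $2^s$ pieces. This is a contradiction.
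\end{proof}

The claim gives (2) and (3). It also shows that $F\not\le G_S$ for $S\neq\emptyset$. Every point other than $p$ lies in a cell meeting only finitely many $[\pi_m]$. On that cell $G_S(s)$ agrees with $F(s)$ for all large $s$, so the cell is fast. This proves (1).

For (4), suppose that $f\colon G_S\to D$ and $g\colon G_{S'}\to D$ are reductions and $D$ is not fast. Then $K(D)=\{f(p)\}=\{g(p)\}$, so $h=g^{-1}f$ is a computable automorphism of $F$ fixing $p$. The set of strings $\tau$ with $h([\tau])\cap[\tau]=\emptyset$ is computable, and contains no initial segment of $\xi$. By genericity, some $\sigma\subset\xi$ has no extension in this set. If $h$ moved a point of $[\sigma]$, continuity would give such an extension. Hence $f$ and $g$ agree on $F|[\sigma]$.

At most one cycle is open at any time. So for every $s$, one of $G_S(s)$ and $G_{S'}(s)$ equals $F(s)$. Using $f$ or $g$ accordingly, we see that their common restriction reduces $F|[\sigma]$ to $D|f([\sigma])$. Thus $f(p)$ is not singular, a contradiction.
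\end{proof}

\section{The two posets are not elementarily equivalent}\label{sec:different}

We begin with a cancellation law that holds in both structures.

\begin{lemma}\label{lem:cancel}
Let $A\perp B$ be padded.
\begin{enumerate}
\item Suppose that $V_1$ is padded, $V_2\ge B$, and one of $V_1\oplus V_2$, $V_2\oplus V_1$ reduces to $A$. Then $V_1\le A$.
\item $A\oplus B$ is a maximal common lower bound of $A$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $V_1\oplus V_2\le A$, the other case being symmetric. Write $A\equiv A_1\oplus A_2$ with $V_1\le A_1$ and $V_2\le A_2$. Both summands are padded. So $A_2$ is above both $A$ and $B$, and is therefore fast. Thus $A\equiv A_1\ge V_1$.

(2) Let $A\oplus B\le V\le A,B$. Write $V\equiv V_1\oplus V_2$ with $A\le V_1$ and $B\le V_2$. By (1), $V_1\le A$ and $V_2\le B$.
\end{proof}

The next definition is first-order. Think of $M_{ij}$ as saying that $X_i$ lies to the left of $X_j$.

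\begin{definition}
A triple $(X_1,X_2,X_3)$ of non-fast degrees is \emph{oriented} if there are degrees $M_{ij}$, for $i\ne j$, such that whenever $\{i,j,k\}=\{1,2,3\}$:
\begin{enumerate}[(O1)]
\item a degree is below both $X_i$ and $X_j$ if and only if it is below $M_{ij}$ or below $M_{ji}$;
\item every common upper bound of $M_{ij}$ and $M_{ji}$ is above $X_i$ or above $X_j$;
\item $M_{ij}\perp X_k$;
\item no maximal common lower bound of $X_1,X_2,X_3$ is below all three of $M_{ij}$, $M_{jk}$, $M_{ki}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:eta}
Let $X_1,X_2,X_3$ be one-point copies of $\eta$ whose singular points have pairwise distinct Turing degrees. Then $(X_1,X_2,X_3)$ is oriented.
\end{proposition}

\begin{proof}
Put $M_{ij}=X_i\oplus X_j$. A sum of some of the $X_i$ is below each of its summands, and its singular points are those of the summands.

Conversely, suppose that $W$ reduces to two or three of the $X_i$. The preimages of their singular points are inner points of $W$. They are distinct, since their Turing degrees differ. Partition $W$ into cells, each containing one of them. By Lemma~\ref{lem:singular}(3), each cell reduces to the corresponding $X_i$. Hence $W$ reduces to the sum of these $X_i$, taken in some order. This proves (O1).

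It also shows that a maximal common lower bound of $X_1,X_2,X_3$ is equivalent to their sum in some order. By Lemma~\ref{lem:singular}(2), such a sum reduces to $M_{ij}$ only if $X_i$ precedes $X_j$ in it. A linear order has no cycle, so (O4) holds.

If $D\ge M_{ij},M_{ji}$, then $K(D)$ contains at most one point of each of the two Turing degrees, and no other point. It cannot contain both, since each would be to the left of the other. So $D$ is fast or a one-point copy, and (O2) follows from Lemma~\ref{lem:singular}(3). Finally, a common upper bound of $M_{ij}$ and $X_k$ has no singular points, which gives (O3).
\end{proof}

\begin{proposition}\label{prop:BA}
No triple of padded degrees in $\FPR(\BA)$ is oriented.
\end{proposition}

\begin{proof}
Suppose that $X_1,X_2,X_3$ are padded and that the $M_{ij}$ satisfy (O1)--(O4). By (O1) and (O3), $X_i\perp X_j$ for $i\ne j$. In particular the $X_i$ are pairwise incomparable. If $M_{ij}\le M_{ji}$, then (O2) would place $X_i$ or $X_j$ below $M_{ji}$, making $X_i$ and $X_j$ comparable. So $M_{ij}$ and $M_{ji}$ are incomparable, and they are exactly the maximal common lower bounds of $X_i$ and $X_j$. By Lemma~\ref{lem:cancel}(2), one of them is $X_i\oplus X_j$.

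\begin{claim}
Every $M_{ij}$ is padded.
\end{claim}

\begin{proof}
Of the two degrees $M_{ij}$ and $M_{ji}$, one is the padded degree $Z=X_i\oplus X_j$. Call the other $W$. Since $W\oplus F\le X_i,X_j$, we have $W\oplus F\le W$ or $W\oplus F\le Z$. In the first case $W$ is padded.

In the second case, the image of the summand $W$ is a cell $u$ of $Z$ whose complement is fast. So $u$ contains $K(Z)$. Choose a cell $v\subsetneq u$ containing a singular point of each summand of $Z$. Then $Z[v]\ge Z$, and $Z[v]\ge Z|u\ge W$. By (O2), $Z[v]$ is above one of $X_i,X_j$, say $X_i$. Let $v'$ be the part of $v$ in the summand $X_j$. Then $X_j[v']$ is not fast, and it is above both $X_j$ and $Z[v]$. This contradicts $X_i\perp X_j$.
\end{proof}

Draw an arrow from $i$ to $j$ if $M_{ij}\equiv X_i\oplus X_j$. Since $\oplus$ is commutative, each pair carries an arrow. A tournament on three vertices contains a directed path, so for some enumeration $i,j,k$ we have
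\[
M_{ij}\equiv X_i\oplus X_j,\qquad M_{jk}\equiv X_j\oplus X_k.
\]
Put $V=M_{ki}\oplus X_j$. Then $V\le M_{ki}$, because $M_{ki}$ is padded. Moreover $V\le X_i\oplus X_j\equiv M_{ij}$ and $V\le X_k\oplus X_j\equiv M_{jk}$.

Suppose that $V\le V'\le X_1,X_2,X_3$. Write $V'\equiv V_1\oplus V_2$ with $M_{ki}\le V_1$ and $X_j\le V_2$. Since $X_j\perp X_i$ and $X_j\perp X_k$, Lemma~\ref{lem:cancel}(1) gives $V_1\le X_i,X_k$. So $V_1\equiv M_{ki}$ by maximality. Since $M_{ki}\perp X_j$, the same lemma gives $V_2\le X_j$. Hence $V'\equiv V$. Thus $V$ is a maximal common lower bound of $X_1,X_2,X_3$, contrary to (O4).
\end{proof}

\begin{theorem}\label{thm:different}
The posets $\FPR(\eta)$ and $\FPR(\BA)$ are not elementarily equivalent.
\end{theorem}

\begin{proof}
Consider the sentence: \emph{there are non-fast $Y_1,Y_2,Y_3$ such that every triple of non-fast degrees $X_i\ge Y_i$ is oriented.}

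For $\eta$, apply Theorem~\ref{thm:onepoint} to three noncomputable $\Delta^0_2$ sequences of distinct Turing degrees, and let the $Y_i$ be the resulting one-point copies. A non-fast $X_i\ge Y_i$ is again a one-point copy, with a singular point of the same degree. So the sentence holds by Proposition~\ref{prop:eta}.

For $\BA$, every non-fast degree has a padded, non-fast degree above it. So the sentence fails by Proposition~\ref{prop:BA}.
\end{proof}

\section{Recognizing the ends of the rationals}\label{sec:ends}

In this section all copies are copies of $\eta$. A singularity at an end cannot be moved into a proper cell, so it escapes the compactness argument of the next section. We remove this obstacle by proving that the outer degrees are definable.

\subsection{Independence}
For $c<d$ in a copy $T$, write
\[
T\langle c,A,d\rangle=T|(-\infty,c)\oplus A\oplus T|(d,+\infty).
\]

\begin{lemma}\label{lem:glue}
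Let $A$ be padded.
\begin{enumerate}
\item $T\langle c,A,d\rangle$ is below $A$ and below every outer $B\ge T$.
\item If $W\le A,T$, then $W\le T\langle c,A,d\rangle$ for all sufficiently small $c$ and sufficiently large $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The copy reduces to $A^\circ\equiv A$. If $g\colon T\to B$ is a reduction, it also reduces to $B\langle g(c),F,g(d)\rangle$. This is equivalent to $B$, since proper cells of $B$ are fast.

(2) Take reductions $f\colon W\to A$ and $g\colon W\to T$. Choose $a<b$ such that the cells $(-\infty,a)$ and $(b,+\infty)$ of $A$ are fast. If $fg^{-1}(c)<a$ and $fg^{-1}(d)>b$, then the cell of $A$ between these two elements is equivalent to $A$. Use $f$ between $g^{-1}(c)$ and $g^{-1}(d)$, and use $g$ outside.
\end{proof}

Let $N(A)$ be the set of degrees $B$ such that, for all $A'\ge A$ and $B'\ge B$, we have $A'\perp B'$ and the meet of $A'$ and $B'$ exists. The relation $B\in N(A)$ is definable and symmetric.

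\begin{lemma}\label{lem:N}
\begin{enumerate}
\item If $A$ is padded and $B$ is outer, then $B\in N(A)$.
\item If $B\in N(A)$, then $A$ or $B$ is outer.
\end{enumerate}
In particular, if $A$ is padded and not fast, then $N(A)$ is the set of outer degrees.
\end{lemma}

\begin{proof}
(1) Both hypotheses are inherited upwards, so it suffices to consider $A$ and $B$ themselves. A common upper bound is padded and outer, hence fast. The degree of $B\langle c,A,d\rangle$ does not depend on $c<d$, since changing $c$ or $d$ only adds or removes a fast cell next to $A$. By Lemma~\ref{lem:glue}, this degree is the meet.

(2) Otherwise, moving upwards, we may assume that $A$ and $B$ are padded and not fast. By Lemma~\ref{lem:cancel}(2), both $A\oplus B$ and $B\oplus A$ are equivalent to the meet. Take a reduction $A\oplus B\to B\oplus A$ and compare the separating elements. Either a cell $u$ of the summand $A$ is mapped onto $B$, or a cell of the summand $B$ is mapped onto $A$. In the first case $A\le A[u]\le B^\circ\equiv B$. In the second case, likewise, $B\le A$. Both contradict $A\perp B$.
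\end{proof}

It remains to decide on which side of the relation $N$ the outer degrees lie. The following property will break the symmetry.

\begin{definition}
A degree $A$ is \emph{free} if, for all degrees $T$ and all $Q_1,Q_2\le A,T$, there is $V\ge Q_1,Q_2$ that is below $A$ and below every $B\in N(A)$ with $B\ge T$.
\end{definition}

\begin{lemma}\label{lem:free}
Every padded degree is free.
\end{lemma}

\begin{proof}
If $A$ is fast, take $V=T$. Otherwise $N(A)$ consists of the outer degrees. By Lemma~\ref{lem:glue}, $V=T\langle c,A,d\rangle$ works for small $c$ and large $d$.
\end{proof}

\subsection{Markers and traces}
We now show that an outer degree cannot be very slow if all degrees above it are free. Apply Theorem~\ref{thm:onepoint} with $\xi=1000\cdots$, so that $p=1/2$. Reindex the $G_{\{n\}}$ as a uniformly primitive recursive sequence $(H_k)_{k\in\mathbb Z}$. These \emph{markers} are pairwise incomparable one-point copies. Let $\delta(s)$ be the least $t$ with $F(s+1)\subseteq G_\omega(t)$. Then $\delta$ is computable and $\delta(s)>s$. In $F$ and in every $H_k$, each piece of stage $s$ is split by stage $\delta(s)$.

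A \emph{trace} on a copy $Y$ is a primitive recursive increasing sequence of finite sets $D(s)$ such that $D(s)\subseteq Y(r(s))$ for some primitive recursive $r$. It is \emph{good on} a closed interval $[x,y]$ of $Y$ if
\begin{itemize}
\item every element of $[x,y]$ belongs to some $D(s)$, and
\item strictly between any two elements of $D(s)\cap[x,y]$ there is an element of $D(\delta(s))$.
\end{itemize}
It is \emph{good} if it is good on every such interval. Reductions carry traces to traces and preserve goodness.

\begin{lemma}\label{lem:patch}
Let $(c_k)_{k\in\mathbb Z}$ be a computable increasing sequence in $Y$, unbounded in both directions. Suppose that, for $i=0,1$, a trace $D_i$ is good on $[c_k,c_{k+1}]$ for all $k\equiv i\pmod 2$. Then $Y$ has a good trace.
\end{lemma}

\begin{proof}
Let $n(s)$ be the largest $n\le s$ such that every $c_k$ with $|k|\le n$ is computed within $s$ steps and belongs to $D_0(s)\cap D_1(s)$. If there is none, put $n(s)=0$. Then $n(s)$ is nondecreasing and unbounded. Put
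\[
D(s)=\bigcup_{-n(s)\le k<n(s)}\bigl(D_{k\bmod2}(s)\cap[c_k,c_{k+1}]\bigr).
\]
This is a trace that exhausts $Y$. Two consecutive elements of $D(s)$ lie in a single set of the union, so they are separated in $D(\delta(s))$.
\end{proof}

\begin{lemma}\label{lem:slow}
There is a copy $L$ that reduces to every copy with a good trace.
\end{lemma}

\begin{proof}
Choose $s_0<s_1<\cdots$ forming a primitive recursive set, with $s_{n+1}\ge\delta(s_n)$. It suffices to let $s_{n+1}$ also bound the time needed to compute $\delta(s_n)$. Let $L$ have underlying order $F$, with the $n$th element appearing at stage $s_n$.

Let $D$ be a good trace on $Y$. Eventually the number of bounded gaps of $D(s_n)$ at least doubles with each increase of $n$, while $L(s_n)$ gains one element. So for some $n$ we can fix an embedding of $L(s_n)$ into $D(s_n)$ that avoids the least and the greatest element of $D(s_n)$.

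Given such an embedding at stage $s_n$, consider the next element $z$ of $L$. The piece of $L(s_n)$ containing $z$ corresponds to an interval of $Y$. Intersect this interval with $(\min D(s_n),\max D(s_n))$. The result has distinct endpoints in $D(s_n)$, so it meets $D(s_{n+1})$. At stage $s_{n+1}$, send $z$ to the element with the least code that lies in both. This preserves the condition on the embedding, and is primitive recursive in the stage.

Suppose that $y\in Y$ has the least code outside the range. For all large $n$, the elements of $Y$ with smaller codes are already in the range, and $y$ is an element of $D(s_n)$ other than its least and greatest. The next element of $L$ to fall into the piece corresponding to $y$ is then sent to $y$. So the map is onto.
\end{proof}

\begin{proposition}\label{prop:bound}
If $A$ is outer and every degree $A'\ge A$ is free, then $L\oplus F\oplus L\le A$.
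\end{proposition}

\begin{proof}
It suffices to find a good trace on $A$. Indeed, for $c<d$ it restricts to good traces on $(-\infty,c)$ and $(d,+\infty)$, and the cell $(c,d)$ is fast.

We may assume that $A(0)=\{c_0\}$. Let $c_1<c_2<\cdots$ be the successive new values of $\max A(s)$, and $c_{-1}>c_{-2}>\cdots$ those of $\min A(s)$. Put $I_k=A|(c_k,c_{k+1})$. The set $I_k(s)=A(s)\cap(c_k,c_{k+1})$ is empty unless $c_k,c_{k+1}\in A(s)$, and $c_k\in A(s)$ implies $|k|\le s$. So the $I_k$ are uniformly primitive recursive. Each of them is fast.

Given a uniformly primitive recursive sequence $(Y_k)_{k\in\mathbb Z}$, we can put $Y_k$ into the \emph{slot} $(c_k,c_{k+1})$ in place of $I_k$. Stage $s$ of the resulting copy consists of the $c_k$ in $A(s)$, and of the $Y_k(s)$ with $c_k,c_{k+1}\in A(s)$. Fix $i\in\{0,1\}$ and fill the slots as follows, with congruences taken modulo $2$:
\[
\begin{array}{c|cc}
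 & k\equiv i & k\not\equiv i\\ \hline
A_i & I_k & F\\
Q_1 & I_k & H_k\oplus F\oplus H_{k+1}\\
Q_2 & I_k & H_{k-1}\oplus F\oplus H_k
\end{array}
\]
Each marker occurs exactly once in $Q_1$ and once in $Q_2$. Let
\[
T=\cdots\oplus H_{-1}\oplus F\oplus H_0\oplus F\oplus H_1\oplus\cdots.
\]
All these copies are punctual, since they have fast cells. The uniformity in Lemma~\ref{lem:top} gives $A\le A_i$ and $Q_1,Q_2\le A_i,T$. Hence $A_i$ is outer and free. Each $H_k$ is above $T$, and belongs to $N(A_i)$ by Lemma~\ref{lem:N}(1). So there are $V\le A_i$ and reductions
\[
f_1\colon Q_1\to V,\qquad f_2\colon Q_2\to V,\qquad g_k\colon V\to H_k\quad(k\in\mathbb Z).
\]

Let $z_k=g_k^{-1}(1/2)\in V$. For $j=1,2$, the element $f_j^{-1}(z_k)$ is an inner singular point of $Q_j$. It is therefore the element $1/2$ of some summand $H_l$. By Lemma~\ref{lem:singular}(3), $H_l\le H_k$, so $l=k$. Thus $f_1$ and $f_2$ both send the singular point of $H_k$ to $z_k$. In particular, $(z_k)$ is computable, increasing, and unbounded in both directions.

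If $k\not\equiv i$, then $f_1^{-1}([z_k,z_{k+1}])$ lies inside slot $k$ of $Q_1$. If $k\equiv i$, then $f_2^{-1}([z_k,z_{k+1}])$ lies inside slot $k+1$ of $Q_2$. In both cases the slot contains $H_k\oplus F\oplus H_{k+1}$. By the choice of $\delta$, the stages of $Q_j$ form a trace that is good on every closed interval inside such a slot. Carry these two traces to $V$. By Lemma~\ref{lem:patch}, $V$ has a good trace, and hence so does $A_i$.

On the intervals $[c_k,c_{k+1}]$ with $k\equiv i$, the copies $A_i$ and $A$ have the same stages. Restricting to these intervals, we get a trace on $A$ that is good on each of them. Do this for $i=0$ and $i=1$, and apply Lemma~\ref{lem:patch} once more.
\end{proof}

\begin{theorem}\label{thm:outer}
The set of outer degrees is definable in $\FPR(\eta)$ without parameters.
\end{theorem}

\begin{proof}
Call $A$ \emph{central} if, for every degree $T$, there is $A'\not\ge T$ such that $N(A)\subseteq N(A')$ and every degree $A''\ge A'$ is free.

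A padded, non-fast $A$ is central. Given $T$, Theorem~\ref{thm:onepoint} provides a one-point copy $A'\not\ge T$. Then $N(A')=N(A)$ by Lemma~\ref{lem:N}, and Lemma~\ref{lem:free} applies to all degrees above $A'$.

An outer $A$ is not central. The set $N(A)$ contains a padded, non-fast degree, so $N(A)\subseteq N(A')$ forces $A'$ to be outer. By Proposition~\ref{prop:bound}, no suitable $A'$ exists for $T=L\oplus F\oplus L$.

By Lemma~\ref{lem:N}, it follows that $B$ is outer if and only if $B\in N(A)$ for some central $A$.
\end{proof}

\section{The complexity of the theories}\label{sec:arithmetic}

We again treat both structures. Write $A\bowtie B$ if $A$ and $B$ have a common upper bound that is not outer. This relation is definable: for $\BA$ it is the negation of $\perp$, and for $\eta$ we use Theorem~\ref{thm:outer}. Write $U(Q_1,Q_2)$ for the set of common upper bounds of $Q_1$ and $Q_2$.

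\subsection{Expressing finiteness}
The first lemma plays the role of an exact pair theorem.

\begin{lemma}\label{lem:exact}
For every copy $Q$ there are punctual copies $E,E'$ such that:
\begin{enumerate}
\item $E,E'\le Q[u_1]\oplus\dots\oplus Q[u_n]$ for all proper cells $u_1,\dots,u_n$ of $Q$;
\item if $W\ge E,E'$, then every point of $W$ lies in a cell $u$ with $W[u]\ge Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a point of a copy $W$ \emph{tame} if it lies in a cell $u$ with $W[u]\ge Q$. Nonsingular points are tame, and reductions send tame points to tame points.

For $\eta$, choose $n_0$ with $|Q(n_0)|\ge2$ and let $v_n=(\min Q(n+n_0),\max Q(n+n_0))$. Put
\[
E=Q[v_0]\oplus Q[v_1]\oplus\cdots,\qquad E'=\cdots\oplus Q[v_1]\oplus Q[v_0].
\]
Given $u_1,\dots,u_n$, all but finitely many $v_m$ contain every $u_l$. So some $n$ consecutive summands form a proper cell that reduces to $Q[u_1]\oplus\dots\oplus Q[u_n]$. The latter copy is padded, and (1) follows. The summands are padded and above $Q$. Hence all points of $E$ except possibly $+\infty$ are tame, and all points of $E'$ except possibly $-\infty$ are tame. Reductions fix each end, so (2) holds.

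For $\BA$, let $E=\bigoplus_nQ^\circ$. Let $E'$ be the sum of copies of $Q^\circ$ along an infinite primitive recursive tree with no computable path. Since $Q^\circ\le Q[u_l]$, we obtain (1) from any $n$ summands. A point of a summand is either nonsingular or in a proper cell of $Q$, so it is tame. Thus a point of $W$ that is not tame would be the image of $0^\omega$, and also the image of a noncomputable path. This is impossible.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\mathcal M\subseteq U(Q_1,Q_2)$ be a set of non-outer degrees. Suppose that for each $V\in U(Q_1,Q_2)$ there is at most one $A\in\mathcal M$ with $A\bowtie V$. Then there are degrees $E_1,\dots,E_4$ such that the sets
\[
\mathcal M(W)=\{A\in\mathcal M:A\bowtie W\},\qquad W\ge E_1,\dots,E_4,
\]
are all finite, and every finite subset of $\mathcal M$ is contained in one of them.
\end{proposition}

\begin{proof}
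Let $E_1,\dots,E_4$ be the two pairs given by Lemma~\ref{lem:exact} for $Q_1$ and $Q_2$. Suppose that $W$ is above all four. By compactness, $W$ is covered by cells $u_1,\dots,u_n$ with $W[u_l]\in U(Q_1,Q_2)$.

Let $A\in\mathcal M(W)$. Take $D\ge A$ with an inner singular point $q$, and a reduction $f\colon W\to D$. Choose $l$ and a proper cell $d$ with $q\in d\subseteq f(u_l)$. Then $D[d]$ is not outer, and it is above both $A$ and $W[u_l]$. So $A\bowtie W[u_l]$. For each $l$ there is at most one such $A$. Hence $|\mathcal M(W)|\le n$.

Conversely, let $A_1,\dots,A_n\in\mathcal M$. Choose a non-fast proper cell $d_l$ in each $A_l$, and put $W=A_1[d_1]\oplus\dots\oplus A_n[d_n]$. For $j=1,2$, the copy $A_l[d_l]$ is above $Q_j[u]$ for some proper cell $u$ of $Q_j$. So $W\ge E_1,\dots,E_4$ by Lemma~\ref{lem:exact}(1). The non-outer degree $A_l[d_l]$ is above both $A_l$ and $W$. Therefore $A_l\in\mathcal M(W)$.
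\end{proof}

\subsection{Coding a graph}
For degrees $\bar Q=(Q_1,Q_2,Q_3)$, define a graph $\Gamma(\bar Q)$. Its vertices are the minimal elements of $U(Q_1,Q_2)$. Two distinct vertices are adjacent if they have a common lower bound in $U(Q_3,Q_2)$.

\begin{proposition}\label{prop:graph}
Let $\Gamma$ be a primitive recursive graph on $\omega$ with at least one edge. There is $\bar Q$ such that $\Gamma(\bar Q)\cong\Gamma$ and the vertex set of $\Gamma(\bar Q)$ satisfies the hypotheses of Proposition~\ref{prop:finite}.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:onepoint} to a $1$-generic $\Delta^0_2$ sequence, and put $Q_2=G_\omega$. For every primitive recursive sequence $(S_n)$ of nonempty finite sets, we claim that
\begin{equation}\label{eq:cones}
U\Bigl(\bigoplus_nG_{S_n},\,Q_2\Bigr)=\{V:V\ge G_{S_n}\text{ for some }n\}.
\end{equation}
Each $G_{S_n}$ is padded, so it is above the sum, and it is above $G_\omega$. Conversely, let $V$ be a non-fast common upper bound. Since $V\ge G_\omega$, it is a one-point copy, and its singular point is noncomputable. That point is the image of a singular point of the sum. All points of the sum outside the summands are computable, so the preimage lies in some summand $G_{S_n}$. By Lemma~\ref{lem:singular}(3), $G_{S_n}\le V$. This proves~\eqref{eq:cones}.

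Put $Q_1=\bigoplus_nG_{\{n\}}$. By~\eqref{eq:cones} and Theorem~\ref{thm:onepoint}(2), the vertices are exactly the pairwise distinct degrees $G_{\{n\}}$. None of them is outer. Each $V\in U(Q_1,Q_2)$ is above some $G_{\{n\}}$, and then $G_{\{k\}}\bowtie V$ implies $k=n$ by Theorem~\ref{thm:onepoint}(4).

Let $(S_n)$ list the edges of $\Gamma$, with repetitions, and put $Q_3=\bigoplus_nG_{S_n}$. By~\eqref{eq:cones}, distinct vertices $G_{\{k\}}$ and $G_{\{l\}}$ are adjacent if and only if both are above some $G_{S_n}$. By Theorem~\ref{thm:onepoint}(2), this happens if and only if $\{k,l\}$ is an edge of $\Gamma$.
\end{proof}

\subsection{True arithmetic}

\begin{theorem}\label{thm:arithmetic}
The first-order theories of $\FPR(\eta)$ and of $\FPR(\BA)$ are computably isomorphic to the theory of $(\omega,+,\times)$.
\end{theorem}

\begin{proof}
The usual coding of relational structures by graphs~\cite[Section~5.5]{Hodges} gives a primitive recursive graph $\Gamma$, and parameter-free formulas that define a copy of $(\omega,+,\times,\le)$ on a set of its vertices. Call $\bar Q$ \emph{correct} if the following first-order conditions hold.
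\begin{enumerate}[(C1)]
\item The vertex set of $\Gamma(\bar Q)$ satisfies the hypotheses of Proposition~\ref{prop:finite}.
\item The fixed formulas define in $\Gamma(\bar Q)$ a structure $\mathcal N(\bar Q)$ that is the nonnegative part of a discretely ordered ring.
\item For all $E_1,\dots,E_4$, if the set
\[
\{A\in\mathcal N(\bar Q):(\exists W\ge E_1,\dots,E_4)(\forall B\le_{\mathcal N(\bar Q)}A)\ B\bowtie W\}
\]
contains zero and is closed under successor, then it is all of $\mathcal N(\bar Q)$.
\end{enumerate}
Suppose that $\bar Q$ is correct. For the degrees $E_1,\dots,E_4$ of Proposition~\ref{prop:finite}, the set in (C3) consists exactly of the elements with finitely many predecessors. Hence $\mathcal N(\bar Q)$ is the standard model.

Proposition~\ref{prop:graph} gives a triple satisfying (C1) and (C2) for which $\mathcal N(\bar Q)$ is standard. Condition (C3) then holds automatically, so correct triples exist. Therefore an arithmetical sentence $\psi$ is true if and only if the poset satisfies ``there is a correct $\bar Q$ with $\mathcal N(\bar Q)\models\psi$''.

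Conversely, the set of indices of punctual presentations of $\eta$ or $\BA$ is arithmetical, and so is reducibility between them. Thus the theory of either poset is many-one reducible to true arithmetic. Both reductions can be made injective by padding sentences, and Myhill's isomorphism theorem finishes the proof.
\end{proof}

Our coding describes neither all definable relations nor the automorphisms. It also depends on the greatest degree, and on compactness of the space of points. We leave two questions open.

\begin{question}
Are $\FPR(\eta)$ and $\FPR(\BA)$ biinterpretable with arithmetic, using parameters? What are their automorphism groups?
\end{question}

\begin{question}
Is the theory of the punctual degrees of the random graph also equivalent to true arithmetic?
\end{question}

\end{document}
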